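\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
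\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}

\title[Uniform bounds in the extension problem]{Arboreal Galois representations of rational functions: uniform bounds in the extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, the field of constants in the tower of iterated preimages of a non-Latt\`es rational function of degree $d$ has degree at most $C(d)$ over its $d$-power cyclotomic part. The constant depends neither on the function nor on the ground field, and no branchness is assumed.

If no critical point is periodic, then the iterated Galois groups are branch and the whole constant field extension has degree at most $C(d)$. For polynomials we also identify the cyclotomic part up to bounded degree. This proves a conjecture of Fari\~na-Asategui over finitely generated fields of characteristic zero, except for one implication, which is false.
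\end{abstract}

\maketitle

\section{Introduction}

Let $f\in K(z)$ be a separable rational function of degree $d\ge2$ over a field $K$, and let $t$ be transcendental over $K$. Write $K_n(f,t)$ for the splitting field of $f^n(z)=t$ over $K(t)$, and $K_\infty(f,t)$ for the union of these fields. Put $L_n:=K_n(f,t)\cap K^{\mathrm{sep}}$ for $1\le n\le\infty$. The \textit{arithmetic} and \textit{geometric iterated Galois groups}
$$G:=\Gal(K_\infty(f,t)/K(t))\quad\text{and}\quad H:=\Gal(K_\infty(f,t)/L_\infty(t))$$
act faithfully on the $d$-adic tree $T$ of iterated preimages of $t$, and $G/H\cong\Gal(L_\infty/K)$. The \textit{extension problem} asks how large $L_\infty/K$ is, and in particular when it is finite.

Pink \cite{Pink} computed $L_\infty$ for quadratic polynomials, and Adams and Hyde \cite{AH} did so for unicritical ones. In that family, Chebyshev polynomials aside, either the critical point is periodic and $L_\infty=K(\mu_{d^\infty})$, or $L_\infty\subseteq K(\mu_{2d^2})$. Hamblen and Jones \cite{HJ} gave further families for which $L_\infty$ contains infinitely many roots of unity.

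The first general criterion is due to Fari\~na-Asategui. The \textit{rigid stabilizer} $\rist_H(v)$ consists of the elements of $H$ that move only descendants of $v$, and $\Rist_H(n)$ is the product of these groups over the $n$th level. A level-transitive group is \textit{branch} if all its rigid level stabilizers have finite index. By \cite[Theorem 2]{FA}, if $G$ or $H$ is branch, then both are and $L_\infty=L_D$, where $D$ is the depth of $H$ as a group of finite type. Peng \cite{Peng2} proved the converse for post-critically finite maps over number fields. Branchness has since been established by Zhu \cite{Zhu} for tame polynomials whose finite critical points all wander, and by Peng \cite{Peng1} for non-Latt\`es post-critically finite quadratic maps without periodic critical points.

This criterion treats one map at a time. The depth $D$ is unbounded already for quadratic polynomials, so the criterion gives no bound for $[L_\infty:K]$ in terms of $d$. It also says nothing when $H$ is not branch. Our main result removes both the hypothesis and the dependence on $f$. Let $m(f)$ be the product of the primes that divide both $d$ and the local degree of $f$ at some periodic point in $\mathbb{P}^1(\overline K)$.

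\begin{Theorem}\label{T:main}
For each $d\ge2$ there is a constant $C(d)$ with the following property. Let $K$ be a field of characteristic zero, let $f\in K(z)$ be of degree $d$ and not a Latt\`es map, and put $m:=m(f)$. Then:
\begin{enumerate}[\normalfont(i)]
\item $[L_\infty:L_\infty\cap K(\mu_{m^\infty})]\le C(d)$;
\item if $m=1$, for instance if no critical point of $f$ is periodic, then $G$ and $H$ are branch and
$$[L_\infty:K]\le C(d),\qquad |H:\Rist_H(1)|\le C(d).$$
\end{enumerate}
\end{Theorem}

The roots of unity in (i) cannot be omitted, by the unicritical examples above. Latt\`es maps must be excluded, since their constant fields contain coordinates of torsion points of elliptic curves.

A polynomial is totally ramified at its fixed point $\infty$, so it needs a finer invariant than $m(f)$. We call a prime $p$ \textit{cyclic} for $f\in K[z]$ if some iterate of $f$ can be written as $a(b(z)^p)$, where $a,b\in\overline K[z]$ and $b$ vanishes at a periodic point of $f$. Such a prime divides $d$.

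\begin{Theorem}\label{T:poly}
For each $d\ge2$ there is a constant $C(d)$ with the following property. Let $K$ have characteristic zero, and let $f\in K[z]$ be of degree $d$ and not conjugate over $\overline K$ to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. Let $m$ be the product of the cyclic primes of $f$. Then
$$K(\mu_{m^\infty})\subseteq L_\infty\quad\text{and}\quad[L_\infty:K(\mu_{m^\infty})]\le C(d).$$
If $m=1$, then $G$ and $H$ are branch and $|H:\Rist_H(1)|\le C(d)$.
\end{Theorem}

Thus the dichotomy of Adams and Hyde extends, with its uniformity, to all non-Chebyshev polynomials. Now let $f$ be a polynomial with hyperbolic orbifold and $L_\infty\ne K$. According to \cite[Conjecture 3]{FA}, three conditions should be equivalent: branchness, finiteness of $L_\infty/K$, and the absence of periodic critical points in $K$.

\begin{Corollary}\label{C:conj}
Let $K$ be finitely generated over $\Q$ and let $f\in K[z]$ have hyperbolic orbifold. The following are equivalent:
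\begin{enumerate}[\normalfont(i)]
\item $G$ and $H$ are branch;
\item $L_\infty/K$ is finite;
\item $[L_\infty:K]\le C(d)$;
\item $f$ has no cyclic prime.
\end{enumerate}
They hold if no critical point of $f$ in $K$ is periodic. They also hold for $6z^5-15z^4+10z^3\in\Q[z]$, although its critical points are fixed and $L_\infty\neq\Q$.
\end{Corollary}

The proofs have two parts. The geometric part shows that, after a bounded lift and a bounded iterate, $H$ branches over a subgroup $B$ such that $H/B$ has a nilpotent subgroup of bounded index and class. The group-theoretic part studies the diagonal map $g\mapsto(g,\dots,g)$ on the Lie algebra of an ultraproduct of the groups $H/B$. Both rely on the description of $G$ as a self-similar extension of $H$ found in \cite{FA}. The first step of the second part already shows, in every characteristic, that $[L_\infty:L_1]$ is at most the index in $H^d$ of the first level stabilizer of $H$; see Proposition~\ref{p:index}.

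We do not compute $C(d)$. We also leave the following question open. By Theorem~\ref{T:main}, only the roots of unity remain to be bounded.

\begin{Question}
Is $[L_\infty:K]$ bounded in terms of $d$ also for the non-polynomial maps with $m(f)>1$ whose iterated Galois groups are branch?
\end{Question}

\subsection*{\textit{\textmd{Organization}}}
Section~\ref{s:groups} contains the group theory. In Section~\ref{s:galois} we verify its hypotheses for iterated Galois groups and prove the results above.

\subsection*{\textit{\textmd{Notation}}}
Groups act on $T$ and on its space of ends $\partial T$ on the right. In profinite groups, subgroups are closed and generation is topological. We write $H'$ for the derived subgroup, $H^{\ab}$ for the abelianization (written additively), and $\gamma_j$ for the terms of the lower central series. The local degree of a rational function $u$ at $y$ is $e_u(y)$.

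\section{Self-similar extensions}\label{s:groups}

In this section we bound the index of a fractal group in its self-similar extensions. We first do so in terms of diagonal elements. We then introduce admissible families, attach Lie algebras to them, and show that there are many diagonal elements.

\subsection{Diagonal elements}
Identify the $n$th level of $T$ with $X^n$, where $\#X=d$. We write $\st(v)$ and $\St(n)$ for vertex and level stabilizers, and $\pi_1$ for the action on $X$. The \textit{section} $g|_v$ is defined by $(vw)^g=v^gw^{g|_v}$. For $L\le\Aut T$ put $L_v:=\{g|_v\mid g\in\st_L(v)\}$, and let $L^{X^n}$ be the group of elements of $\St(n)$ whose sections at level $n$ lie in $L$. Let $\Delta(g)\in\St(1)$ be the element whose sections at level one all equal $g$.

A level-transitive group $H$ is \textit{fractal} if it contains the sections of its elements and $H_v=H$ for all $v$. If $H$ is fractal and $N\trianglelefteq H$, then $N_v$ is a normal subgroup of $H$ that depends only on the level $n$ of $v$. We denote it by $N^{(n)}$. For $N,M\trianglelefteq H$ we have
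\begin{equation}\label{e:proj}
(N^{(n)})^{(k)}=N^{(n+k)},\quad [N,M]^{(n)}\ge[N^{(n)},M^{(n)}],\quad |H:N^{(n)}|\le|H:N|.
\end{equation}

We call a pair $H\trianglelefteq G\le\Aut T$ a \textit{self-similar extension} if $H$ is fractal and $g|_v\in gH$ for all $g\in G$ and $v\in T$. This is the condition $G=G_H$ of \cite{FA}.

\begin{lemma}\label{l:telescope}
Let $H\trianglelefteq G$ be a self-similar extension, and let $Y\le Z\le G$ satisfy $\Delta(Y)\le Z$. Then $|ZH:H|\le|Z:Y|$.
\end{lemma}
\begin{proof}
Put $Z_n:=Z\cap\St(n)$. If $y\in Y\cap Z_n$, then $\Delta(y)\in Z_{n+1}\cap yH$. Hence
$$|Z_nH:Z_{n+1}H|\le|Z_n:(Y\cap Z_n)Z_{n+1}|=|YZ_n:YZ_{n+1}|.$$
Multiplying these inequalities gives $|ZH:Z_nH|\le|Z:Y|$ for all $n$. Since $H$ is closed, $\bigcap_nZ_nH=H$.
\end{proof}

\begin{proposition}\label{p:index}
Every self-similar extension satisfies
$$|G:H|\le|\pi_1(G):\pi_1(H)|\cdot|H^X:\St_H(1)|.$$
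\end{proposition}
\begin{proof}
The right side equals $|E:H|$, where $E:=H^X\rtimes\pi_1(G)$. As $\Delta(g)^{-1}g\in E$ for $g\in G$, the group $G$ normalizes $E$ and $\Delta(G)\le GE$. So $Y:=\{g\in G\mid\Delta(g)\in G\}$ has index at most $|GE:G|\le|E:H|$ in $G$. Apply Lemma~\ref{l:telescope} with $Z=G$.
\end{proof}

\subsection{Admissible families}
For a fractal group $H$, the map $h\mapsto\sum_{v\in X}h|_v$ induces an endomorphism $\Tr$ of $H^{\ab}$.

\begin{definition}
Fix positive integers $d\ge 2$ and $s$. An \textit{admissible family} is a class of tuples $(G,H,R,B)$, where $H\trianglelefteq G$ is a self-similar extension on the $d$-adic tree, $B\le R\le H$, $B\trianglelefteq G$, and the following hold.
\begin{enumerate}
\item[(A1)] $[R,H]\le B\le H'$, $\;R^X\le H$, $\;B^X\le B$ and $B^{(1)}=H$.
\item[(A2)] $H/R$ is generated by $s$ elements.
\item[(A3)] $\Tr$ restricts to an automorphism of $A:=sH^{\ab}$. If $\sigma$ is its inverse and $\bar R$ is the image of $R$ in $H^{\ab}$, then
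$$A=\ker(\sigma^s-1)+\sum_{j=0}^s\sigma^j(s\bar R).$$
\end{enumerate}
In this section, \textit{bounded} means bounded over the family.
\end{definition}

For a function $\mu$ on $X^n$ we write $a\otimes\mu$ for the tuple $(\mu(v)a)_v$, also in multiplicative groups. The indicator function of a set $Y$ is $1_Y$. The two results of this section are as follows.

\begin{theorem}\label{t:index}
If $G$ centralizes $R/B$ and $H^{\ab}$ for all members of an admissible family, then $|G:H|$ is bounded.
\end{theorem}

\begin{theorem}\label{t:exponent}
In an admissible family, the Sylow pro-$p$ subgroups of $H/B$ have bounded exponent in each of the following cases.
\begin{enumerate}[\normalfont(a)]
\item The $p$-part of $H^{\ab}$ has bounded exponent.
\item The prime $p$ does not divide $d$.
\item There are positive integers $q<d$ and $k_1,k_2,\dots$, with $p\nmid q$, such that each member has sets $Y_n\subseteq X^n$ of size $q^n$ with two properties. First, $Y_2=\bigsqcup_{v\in Y_1}v\,Y_1^{h_v}$ for some $h_v\in H$. Second, the image of $\St_H(n+1)$ in $(H^{\ab})^{X^{n+1}}$ contains $k_nH^{\ab}\otimes1_{Y_nX}$ for all $n\ge1$.
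\end{enumerate}
\end{theorem}

For each member choose $\Theta=\langle h_1,\dots,h_s\rangle\le H/B$ mapping onto $H/R$. Thus $H/B$ is the product of $\Theta$ and the central subgroup $R/B$.

\begin{lemma}\label{l:nilpotent}
There is $U\trianglelefteq G$ with $B\le U\le H$ such that $|H:U|$ is bounded and $U/B$ is nilpotent of class less than $d$. Moreover:
\begin{enumerate}[\normalfont(i)]
\item each element of $(H/B)'$ is a product of boundedly many commutators;
\item for each $k$, the subquotients of $\Theta$ and of $\Aut\Theta$ of exponent dividing $k$ have bounded order.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in X$ let $M(v):=\{h\in\St_H(1)\mid h|_v=1\}$. Since $B_v=H$, we have $|H:M(v)B|\le d\cdot d!$. Put $U:=\bigcap_vM(v)B$. A commutator with one entry from each $M(v)$ is trivial, so $\gamma_d(U)\le B$. Compare \cite[Lemma 3.2]{Peng2}.

As $(H/B)'=\Theta'$, part (i) follows from \cite{NS}. Only primes $p\le d$ divide the order of $\Aut T$. Hence all the groups $\Theta$ are quotients of one characteristic quotient $\Phi$ of the free profinite group of rank $s$, where $\Phi$ is virtually a finite product of finitely generated nilpotent pro-$p$ groups. By Gasch\"utz's lemma, automorphisms of $\Theta$ lift to $\Phi$. Both $\Phi$ and $\Aut\Phi$ are virtually finite products of pro-$p$ groups of finite rank \cite[Theorem 5.7]{DDMS}. The order of a pro-$p$ group is bounded in terms of its rank and exponent, and (ii) follows.
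\end{proof}

\subsection{Linearization}
Suppose that one of the two theorems fails. Choose a sequence of members along which the relevant quantity tends to infinity, and fix a non-principal ultrafilter. It suffices to bound the quantity for almost all members. We write $^*$ for ultraproducts. Data taking finitely many values, such as $|H:U|$ or the action on a given level, are constant for almost all members. We use saturation in the following form.

\smallskip
(S) \textit{Consider a property of an element $y$ and an integer $k\ge1$ that passes from $k$ to its multiples. If each $y$ in the ultraproduct has the property for some $k$, then one $k$ serves all $y$ in almost all members.}
\smallskip

Indeed, otherwise choose in the $i$th member an element for which $k=n!$ fails, with $n\le i$ as large as possible.

We recall the Malcev completion; see \cite{Warfield}. It is an exact functor that attaches to a nilpotent group $V$ a nilpotent Lie algebra $\mathfrak v$ over $\Q$ and a homomorphism $V\to\exp\mathfrak v$. The kernel is the torsion subgroup, and each element of $\exp\mathfrak v$ has a positive power in the image. Two elements of $V$ with the same logarithm have the same $k$th power for some $k\ge1$. If $V$ is normal of finite index in $\Gamma$, pushing out gives an extension $\widehat\Gamma$ of $\Gamma/V$ by $\exp\mathfrak v$. Finite groups have no higher cohomology in $\Q$-vector spaces. So this extension splits, and every finite subgroup is conjugate under $\exp\mathfrak v$ into any given complement.

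For $n\ge0$ put
$$\Gamma_n:=(H/B^{X^n})^*,\qquad V_n:=((U\cap U^{X^n})/B^{X^n})^*,$$
and let $\fu_n$ be the Lie algebra of $V_n$. Write $\fu:=\fu_0$. Reduction modulo $B$ and taking sections give homomorphisms
$$\rho_n:\widehat\Gamma_n\twoheadrightarrow\widehat\Gamma_0,\qquad\psi_n:\widehat\Gamma_n\to\widehat\Gamma_0\wr\Sym(X^n).$$
Fix a complement $F\le\widehat\Gamma_0$ and complements $F_n\le\widehat\Gamma_n$ with $\rho_n(F_n)=F$. After conjugating $\psi_n$ by an element of $\exp\fu^{X^n}$, we may assume that $\psi_n(F_n)\le F\wr\Sym(X^n)$. We regard $\fu_n$ as a subalgebra of $\fu^{X^n}$ via $\psi_n$. Let $\fw:=\fu^F$ be the subalgebra of fixed points.

For $N\trianglelefteq H$, let $e_N$ denote averaging over the image of $N^*$ in $F_n\cong\Gamma_n/V_n$. This operator acts on $\fu^{X^n}$ and preserves $\fu_n$. The following are immediate.
\begin{enumerate}
\item[(L1)] $\rho_n(\fu_n)=\fu$, $\;\rho_ne_B=\rho_n$ and $\rho_ne_H=e_H\rho_n$.
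\item[(L2)] If $N^{(n)}=H$, then $e_N$ takes values in $\fw^{X^n}$, on which $F_n$ acts by permuting coordinates. In particular, the $F_1$-fixed vectors of $\fu^X$ are the tuples $\Delta(a):=a\otimes1_X$ with $a\in\fw$.
\end{enumerate}

Put $\fa:=(H^{\ab})^*\otimes\Q$; the map $\sigma$ is an automorphism of $\fa$. By Lemma~\ref{l:nilpotent}(i), the abstract abelianization of $\Gamma_0$ is $(H^{\ab})^*$. So $\fa$ is the space of $F$-coinvariants of $\fu/\gamma_2\fu$, that is,
$$\fa=\fw/(\fw\cap\gamma_2\fu).$$

\begin{proposition}\label{p:delta}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item The subalgebra $\fn:=e_B\fu_1$ lies in $\fw^X$, and $\rho_1(\fn)=\fu$.
\item $\Delta(\fw)\subseteq\fu_1$, and $\delta:=\rho_1\Delta$ is a surjective endomorphism of $\fw$.
\item $\fw/\gamma_2\fw=\fa$, and $\delta$ acts on it as $d\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from (L1) and (L2). Let $\fd:=\{a\in\fw\mid\Delta(a)\in\fu_1\}$, so that $\delta$ is a homomorphism $\fd\to\fw$. Put $\fw_j:=\fw\cap\gamma_j\fu$. Taking $F_1$-fixed points in $\rho_1(\gamma_j\fn)=\gamma_j\fu$ gives
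\begin{equation}\label{e:fixed}
\fw_j\subseteq\delta(\fd\cap\gamma_j\fw)\qquad(j\ge1).
\end{equation}
In particular $\delta(\fd)=\fw$. For $a\in\fd$, the definition of $\Tr$ gives $\Tr(\delta a)=da$ in $\fa$. Since $\Tr$ is bijective on $\fa$, we get $\fw=\fd+\fw_2$.

We show by downward induction that $\fw_j=\gamma_j\fw=\gamma_j\fd$. All three vanish for $j\ge d$. If the claim holds for $j+1$, then
$$\gamma_j\fw\subseteq\gamma_j\fd+\fw_{j+1}=\gamma_j\fd,$$
and \eqref{e:fixed} gives $\fw_j\subseteq\delta(\gamma_j\fd)=\gamma_j\fw$. The cases $j=1$ and $j=2$ yield (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{t:index}}
Let $Z\le G$ be the centralizer of $H/B$, and let $Y:=\{z\in Z\mid\Delta(z)\in G\}$. For $z\in Z$ we have $[\Delta(z),H]\le B^X\le B$, so $\Delta(Y)\le Z$. By Lemma~\ref{l:telescope}, it suffices to bound $|G:ZH|$ and $|Z:Y|$.

\smallskip\noindent\textit{Step 1: each $g\in G^*$ has a power acting on $\widehat\Gamma_0$ as an element of $\exp\fu$.}
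Passing to a power, assume that $g$ fixes $X$ and centralizes $\Gamma_1/V_1$. Compose the action of $g$ on $\widehat\Gamma_1$ with a conjugation by an element of $\exp\fu_1$, so as to obtain an automorphism $\beta_1$ fixing $F_1$ pointwise. Via $\rho_1$ it induces an automorphism $\beta$ of $\widehat\Gamma_0$. Via $\psi_1$ it acts in the coordinate $v$ by an automorphism $\beta_v$ of $\widehat\Gamma_0$.

Since $g|_v\in gH$, the automorphisms $\beta$ and $\beta_v$ lie in the outer class of $g$. Both fix $F$ pointwise, because $F_1$ maps onto $F$ under $\rho_1$, and the stabilizer of $v$ in $F_1$ maps onto $F$ in the coordinate $v$. Hence they differ by an element of the centralizer of $F$, which is $\exp\fw$ times the centre of $F$. As $\beta_1$ preserves $\Delta(\fw)$, all the $\beta_v$ agree on $\fw$, and $\beta\delta=\delta\beta_v$ there. Writing $\mathcal I:=\Ad(\exp\fw)\le\Aut\fw$, we obtain
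\begin{equation}\label{e:commute}
\alpha\delta\in\mathcal I\delta\alpha\qquad\text{for every }\alpha\in\mathcal I\beta|_{\fw}.
\end{equation}

Let $\fz$ be the space of central elements of $\fw$ fixed by $\beta$. By \eqref{e:commute} and the surjectivity of $\delta$, it is $\delta$-invariant. By hypothesis it contains the Lie algebra of $(R/B)^*$. So (A3) shows that $\delta^s$ acts as the scalar $d^s$ on $\bar\fa:=\fw/(\fz+\gamma_2\fw)$. As $\fz$ is central, $\delta^s$ acts as $d^{sj}$ on $\gamma_j\fw/\gamma_{j+1}\fw$ for every $j\ge2$.

We claim that $\beta|_\fw\in\mathcal I$. Otherwise choose $\alpha\in\mathcal I\beta|_\fw$ such that $(\alpha-1)\fw\subseteq\gamma_j\fw$ with $j$ maximal. Here $j\ge2$, because $G$ centralizes $H^{\ab}$. By \eqref{e:commute}, $\alpha\delta^s=\iota\delta^s\alpha$ for some $\iota\in\mathcal I$, and then $(\iota-1)\fw\subseteq\gamma_j\fw$. The maps $\alpha-1$ and $\iota-1$ induce linear maps $\phi,\phi':\bar\fa\to\gamma_j\fw/\gamma_{j+1}\fw$ satisfying
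$$d^s\phi=d^s\phi'+d^{sj}\phi.$$
So $\phi+r\phi'=0$ for $r=1/(d^{s(j-1)}-1)$. Then $(\iota^r\alpha-1)\fw\subseteq\gamma_{j+1}\fw$, which contradicts the choice of $j$.

After modifying $\beta_1$ by an element of $\exp\Delta(\fw)$, we may therefore assume that every $\beta_v$ is trivial on $\fw$. Then $\beta_1$ is trivial on $\fn$. So $\beta$ is trivial on $\fu=\rho_1(\fn)$, and hence on $\widehat\Gamma_0$.

\smallskip\noindent\textit{Step 2: $|G:ZH|$ is bounded.}
The group $G$ preserves $\Theta$, since $\Theta\ge(H/B)'$ and $G$ centralizes $H^{\ab}$. As $G$ also centralizes $R/B$, the quotient $G/Z$ embeds in $\Aut\Theta$.

Let $g\in G^*$. By Step 1, some $g'\in g^nH^*$ with $n\ge1$ acts trivially on $\widehat\Gamma_0$. So the elements $[h_j,g']$ lie in $\Theta^*\cap V_0$ and have order dividing some $k$. The elements of the nilpotent group $\Theta\cap(U/B)$ of order dividing $k$ generate a $G$-invariant subgroup of bounded exponent. Its order is bounded by Lemma~\ref{l:nilpotent}(ii). Hence a power of $g'$ fixes every $h_j$, and so lies in $Z^*$. By (S), the group $G/ZH$ has bounded exponent, and by Lemma~\ref{l:nilpotent}(ii) it has bounded order.

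\smallskip\noindent\textit{Step 3: $|Z:Y|$ is bounded.}
For $z\in Z$, the element $\Delta(z)$ centralizes $(H/B)\wr\Sym(X)$. So $\varepsilon(z):=\Delta(z)^{-1}z$ defines a homomorphism $Z\to(H/B)\wr\Sym(X)$ whose image normalizes $H/B^X$. Moreover $Y=\varepsilon^{-1}(H/B^X)$. Since $R^X\le H$, the group $Z/Y$ is a subquotient of $(H/R)\wr\Sym(X)$. By (S) and Lemma~\ref{l:nilpotent}(ii), it suffices to show that each $z\in Z^*$ has a power in $Y^*$.

We may assume that $\varepsilon(z)\in V_0^X$. Conjugated in the same way as $\psi_1$, it gives an element $u\in\exp\fu^X$ normalizing $\psi_1(\widehat\Gamma_1)$. For some $a\in\exp\fu_1$ the element $ua$ normalizes $\psi_1(F_1)$. It then centralizes this finite group, because it lies in a torsion-free normal subgroup. So $ua\in\exp\Delta(\fw)\subseteq\exp\fu_1$, by (L2) and Proposition~\ref{p:delta}. Thus a power of $\varepsilon(z)$ lies in $\Gamma_1$, as required.\qed

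\subsection{Proof of Theorem~\ref{t:exponent}}
The nilpotent groups above are products of their Sylow subgroups, for primes at most $d$. All our Lie algebras and maps decompose accordingly, and we now keep only the $p$-components. By (S), it suffices to prove that $\fu=0$. By Proposition~\ref{p:delta}, this follows from $\fw=0$, which in turn follows from $\fa=0$. This settles case (a).

In the other cases suppose that $\fw$ has class $c\ge1$. Then $\fu$ also has class $c$ by Proposition~\ref{p:delta}(i), so $\gamma_c\fw$ is central in $\fu$. Tuples of central elements are not affected by the conjugations used to normalize the maps $\psi_n$. Also $\Gamma_{n+1}$ is the full preimage of $\Gamma_n$ in $\Gamma_1\wr\Sym(X^n)$. For $a\in\gamma_c\fw$ and $Y\subseteq X^n$, it follows that
\begin{equation}\label{e:shift}
a\otimes1_{YX}\in\fu_{n+1}\iff\delta a\otimes1_Y\in\fu_n,
\end{equation}
and that these two elements then have the same image in $\fu$. Note also that each $B$-orbit on $X^{n+1}$ is a union of sets $vX^n$ with $v\in X$, because $B^{(1)}=H$.

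In case (b) put $q:=d$ and $Y_n:=X^n$. We claim that in both (b) and (c),
\begin{equation}\label{e:Y}
\gamma_c\fw\otimes1_{Y_n}\subseteq\fu_n\ \text{ for all }n,\qquad\text{and}\qquad p\nmid qd^{c-1}.
\end{equation}
In case (b) this follows from \eqref{e:shift} by induction.

Consider case (c), and put $\mu:=1_{Y_nX}$. For each $a\in\fw$ the hypothesis gives an element of $\fu_{n+1}$ with image $a\otimes\mu$ in $\fa^{X^{n+1}}$. Apply $e_N$ with $N=B^{X^n}$. By (L2) we obtain
$$\tilde a\in\fu_{n+1}\cap\fw^{X^{n+1}},\qquad\tilde a\equiv a\otimes\mu\pmod{(\gamma_2\fw)^{X^{n+1}}}.$$
Suppose that $c\ge2$, and take $n$ with $q^n<d^{n-1}$. Then $\mu':=\mu-e_B\mu$ is non-zero, so $\sum\mu'\mu=\sum\mu'^2>0$. By (L1), the map $\rho_{n+1}$ kills
$$[\tilde a_1-e_B\tilde a_1,\tilde a_2,\dots,\tilde a_c]=[a_1,\dots,a_c]\otimes\mu'\mu.$$
Applying $e_H$ and \eqref{e:shift} gives $\delta^{n+1}[a_1,\dots,a_c]=0$ for all $a_j\in\fw$. This contradicts the surjectivity of $\delta$. So $c=1$ and $\tilde a=a\otimes\mu$, and \eqref{e:Y} follows from \eqref{e:shift}.

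Since $e_B1_{Y_2}=(q/d)\,e_B1_{Y_1X}$, we now get from (L1) and \eqref{e:shift} that
\begin{equation}\label{e:relation}
\rho_2(a\otimes1_{Y_2})=(q/d)\,\rho_1(\delta a\otimes1_{Y_1})\qquad(a\in\gamma_c\fw).
\end{equation}

We transfer this relation to the members of the sequence. Let $A_p$ be the $p$-part of $A$, and put $r:=|H:U|$. For $y\in A_p$ choose a pro-$p$ element $h\in H/B$ above $y$. Let $\tilde y$ be the product of the conjugates of $h^r$ by a transversal of $U$ in $H$. For $\mathbf y\in A_p^c$ put $z_{\mathbf y}:=[\tilde y_1,\dots,\tilde y_c]$. In the ultraproduct, $\log\tilde y$ is congruent modulo $\gamma_2\fu$ to an element of $\fw$ above $r^2y$. Hence the elements $a_{\mathbf y}:=\log z_{\mathbf y}$ span $\gamma_c\fw$, and $\delta a_{\mathbf y}=d^ca_{\sigma\mathbf y}$.

By \eqref{e:Y}, \eqref{e:relation} and (S), there is $k\ge1$ such that the following hold for all $\mathbf y$ in almost all members:
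\begin{itemize}
\item $z_{\mathbf y}^k$ commutes with $h_1,\dots,h_s$, and so is central in $H/B$;
\item $z_{\mathbf y}^k\otimes1_{Y_1}$ lies in $H/B^X$; let $u_{\mathbf y}$ be its image in $H/B$;
\item $z_{\mathbf y}^k\otimes1_{Y_2}$ lies in $H/B^{X^2}$, and its image in $H/B$ is $u_{\sigma\mathbf y}^{qd^{c-1}}$.
\end{itemize}
By the shape of $Y_2$, the element $u_{\sigma\mathbf y}^{qd^{c-1}}$ has a representative in $\St_H(1)$ each of whose first level sections is, modulo $B$, trivial or conjugate to $u_{\mathbf y}$.

Suppose that all $u_{\mathbf y}$ lie in $\St_H(n)B/B$. Then this representative can be moved into $\St_H(n+1)$ by an element of $B^X\le B$. Now $\sigma$ is bijective, the $u_{\mathbf y}$ are pro-$p$ elements, and $p\nmid qd^{c-1}$. So all $u_{\mathbf y}$ lie in $\St_H(n+1)B/B$. By induction they are all trivial. Hence $\rho_1(a_{\mathbf y}\otimes1_{Y_1})=0$, and applying $e_H$ gives $\delta a_{\mathbf y}=0$. Thus $\gamma_c\fw=\delta(\gamma_c\fw)=0$, a contradiction.\qed

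\section{Iterated Galois groups of rational functions}\label{s:galois}

In this section we show that, after a lift and an iterate, the iterated Galois groups of maps of a given degree form an admissible family. We then deduce Theorem~\ref{T:main} and turn to polynomials. From now on, \textit{bounded} means bounded in terms of $d$.

\subsection{Inertia and pull-backs}
Extending $K$ to $K'$ replaces $L_\infty$ by $K'L_\infty$ and does not change $H$. So we may assume that $K$ is a countable subfield of $\CC$, and for upper bounds we may extend $K$ by a bounded degree. Let $\Omega$ be the splitting field over $\CC(t)$ of all the iterates of $f$, so that $H=\Gal(\Omega/\CC(t))$. For the usual labelling of $T$ by paths, $G$ and $H$ are fractal and form a self-similar extension \cite[Propositions 3.1 and 3.2]{FA}.

Let $P$ be the post-critical set. For $x\in\mathbb P^1(\CC)$, let $\tau_x\in H$ be the inertia generator given by a small positive loop around $x$; it is defined up to conjugacy. We use the following standard facts.
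\begin{enumerate}
\item[(I1)] The order of $\tau_x$ is the least common multiple of the numbers $e_{f^n}(y)$ with $f^n(y)=x$. The $\tau_x$ with $x\ne\infty$ generate $H^{\ab}$. A quotient of $H$ with at most $k$ branch points is generated by $k$ elements.
\item[(I2)] The cycles of $\tau_x$ on $X^n$ correspond to the points $y\in f^{-n}(x)$. The cycle of $y$ has length $e=e_{f^n}(y)$, and the sections of $\tau_x^e$ along it are conjugate in $H$ to $\tau_y$.
\item[(I3)] If $x\in\mathbb P^1(K)$ and $g\in G$, then $\tau_x^g$ is conjugate in $H$ to $\tau_x^\lambda$ for a value $\lambda$ of the cyclotomic character of $K$. This is the branch cycle lemma \cite[Lemma 6.4]{AH}.
\end{enumerate}

The set $P$ is a union of at most $2d-2$ forward orbits. Adding them one at a time, we find $P_0\subseteq P$ with $\#P_0\le2d-2$ such that $f$ is injective on $P\setminus P_0$. By induction,
\begin{equation}\label{e:count}
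\#(P\cap f^{-n}(S))\le\#S+(2d-2)n\qquad\text{for every finite set }S.
\end{equation}

A \textit{cover} is a Galois extension of $\CC(t)$ in a fixed algebraic closure. For a non-constant $u\in\CC(z)$, the \textit{pull-back} $u^*W$ of a cover $W$ is obtained by substituting $u(t)$ for $t$ in its defining equations. Its Galois group is a subgroup of that of $W$. Galois theory gives
\begin{equation}\label{e:pull}
\Omega^{N^{(n)}}=\Omega\cap(f^n)^*\Omega^N\qquad(N\trianglelefteq H).
\end{equation}

An \textit{orbifold} is a function $\nu:\mathbb P^1(\CC)\to\mathbb N\cup\{\infty\}$, and $\chi(\nu):=2-\sum_x(1-1/\nu(x))$. Put
$$u^*\nu(y):=\nu(u(y))/\gcd(e_u(y),\nu(u(y))),$$
which is read as $\infty$ if $\nu(u(y))=\infty$. If $\nu$ records the ramification indices of a finite cover $W$, then $u^*\nu$ records those of $u^*W$. The Riemann--Hurwitz formula gives $\chi(u^*\nu)\le\deg u\cdot\chi(\nu)$. A negative $\chi(\nu)$ is at most $-1/42$. Therefore:

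\smallskip
(RH) \textit{If a finite cover $W$ has genus at least $2$, then $u^*W$ has more than $\deg u/42$ branch points.}
\smallskip

Let $\nu_f(x)\in\mathbb N\cup\{\infty\}$ be the order of $\tau_x$. We call $f$ \textit{hyperbolic} if $\chi(\nu_f)<0$, allowing the value $-\infty$. By \cite{DH,Milnor}, each of the following is equivalent to $f$ not being hyperbolic:
\begin{itemize}
\item all finite covers in $\Omega$ have genus at most $1$;
\item $f^*\nu=\nu$ for some $\nu$ with $\chi(\nu)=0$;
\item $\nu_f(f(y))=e_f(y)\nu_f(y)$ for all $y$;
\item $f$ is a Latt\`es map or is conjugate to $z^{\pm d}$ or $\pm T_d$.
\end{itemize}
By the first of these, hyperbolicity depends only on the field $\Omega$.

\subsection{Periodic covers}
A finite cover $W\subseteq\Omega$ is \textit{periodic} if $(f^j)^*W=W$ for some $j\ge1$. We call $f$ \textit{reduced} if it is hyperbolic and has no non-trivial periodic cover. Iterates of reduced maps are reduced. The next two lemmas use the orbifold method from Pakovich's work on generalized Latt\`es maps \cite{Pakovich}.

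\begin{lemma}\label{l:chain}
There is a bounded $n_0$ with the following property. Let $f$ be hyperbolic, and let $W_0,\dots,W_{n_0}$ be finite covers of genus at most $1$ with $W_{i+1}=f^*W_i$. Then $W_i=W_j$ for some $i<j$, and this cover has genus $0$ and degree at most $60d$.
\end{lemma}
\begin{proof}
Each $W_i$ has at most four branch points. Since $d^3>4$, for $i\le n_0-3$ they are all critical values of $f^3$. Let $\nu_i$ be the orbifold of $W_i$, with every index greater than $6d$ replaced by $\infty$. If there is such an index, then $W_i$ is cyclic or dihedral and $\nu_i$ has type $(\infty,\infty)$ or $(2,2,\infty)$, so $\chi(\nu_i)=0$.

There are boundedly many possibilities for $\nu_i$ with $i\le n_0-3$. So for suitable $n_0$ we have $\nu_i=\nu_j$ for some $i<j$. We claim that $f^*\nu_l=\nu_{l+1}$ for $i\le l<j$. The largest index of $W_l$ does not increase with $l$, so either all or none of $\nu_i,\dots,\nu_j$ take the value $\infty$. In the second case the claim is clear. In the first case, a preimage of a point of index greater than $6d$ has index greater than $6$ in $W_{l+1}$. It therefore has the largest index of $W_{l+1}$, and the claim follows.

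As $f^{j-i}$ is hyperbolic, we conclude that $\chi(\nu_i)>0$. So $W_i$ and $W_j$ are both the universal cover of the spherical orbifold $\nu_i$, whose indices are at most $6d$.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $f$ be hyperbolic. After a bounded extension of $K$ there is a reduced $\tilde f\in K(z)$ of degree $d$ such that:
\begin{enumerate}[\normalfont(i)]
\item $m(\tilde f)$ divides $m(f)$, and the constant field of $\tilde f$ contains that of $f$;
\item the geometric iterated Galois group of $\tilde f$ is, with its action on $T$, a subgroup of $H$ of bounded index.
\end{enumerate}
Every hyperbolic polynomial is reduced.
\end{lemma}
\begin{proof}
The successive pull-backs of a periodic cover $W$ all have the same degree, and by (RH) they have genus at most $1$. So $W$ has degree at most $60d$ by Lemma~\ref{l:chain}. Comparing degrees in \eqref{e:proj} and \eqref{e:pull} shows that $f^*W\subseteq\Omega$, so $f^*W$ is periodic too. Composita of periodic covers are periodic. Hence there is a largest periodic cover $W$. It satisfies $f^*W=W$ and has genus $0$.

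Write $W=\CC(w)$ and $t=\theta(w)$. The equality $f^*W=W$ gives a map $\tilde f$ with
$$\theta\circ\tilde f=f\circ\theta\quad\text{and}\quad\CC(\theta(w),\tilde f^n(w))=\CC(w)\ \text{ for all }n.$$
So $\theta$ identifies the tree of $\tilde f$ over $w$ with $T$, and the splitting field of the iterates of $\tilde f$ over $\CC(w)$ is $\Omega$. This proves (ii) and shows that $\tilde f$ is hyperbolic.

For each deck transformation $\eta$ of $\theta$ we have $\tilde f\circ\eta=\eta'\circ\tilde f$ for a unique deck transformation $\eta'$. The map $\eta\mapsto\eta'$ is injective, because $\theta$ and $\tilde f$ generate $\CC(w)$. So an iterate of $\tilde f$ commutes with the deck group. The largest periodic cover of $\tilde f$ is therefore Galois over $\CC(t)$. Its pull-backs by $f$ and by $\tilde f$ coincide, so it is periodic for $f$ and equals $W$. Thus $\tilde f$ is reduced.

The branch points of $\theta$ are critical values of $f^3$. By Klein's classification we may take $\theta\in K(z)$ after a bounded extension. There are at most $\deg\theta$ choices for $\tilde f$, so it is also defined over a bounded extension. Then $K_\infty(f,t)\subseteq K_\infty(\tilde f,w)$. If $\tilde f^n(y)=y$, then $e_{\tilde f^n}(y)=e_{f^n}(\theta(y))$. This proves (i).

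Finally let $f$ be a polynomial. The ramification index of $W$ at $\infty$ divides a power of $d$. It is prime to $d$ because $f^*W=W$, so it equals $1$. Thus $\theta^{-1}(\infty)$ is a totally $\tilde f$-invariant set of size $\deg\theta$. If $\deg\theta\ge2$, then $\tilde f$ is conjugate to $z^{\pm d}$, which is not hyperbolic.
\end{proof}

\subsection{Projections of normal subgroups}
Estimates related to the next lemma appear in \cite[Lemma 4.4]{Peng2}.

\begin{lemma}\label{l:abelian}
Let $I\le J$ be open subgroups of $H$ containing the stabilizer of an end, and let $L\le J$ satisfy $J=LI$. Let $N$ be the normal core of $L\cap I$ in $I$. If $\Omega^N/\Omega^I$ has at most $|J:I|/42$ branch points, then $I/N$ has an abelian normal subgroup of index at most $60$.

In particular, if $M\trianglelefteq H$ has orbits of size $r$ on $X^n$ and $H/M^{(n)}$ has at most $r/42$ branch points, then $H/M^{(n)}$ has such a subgroup.
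\end{lemma}
\begin{proof}
By compactness $I$ contains a vertex stabilizer. By L\"uroth's theorem, the inclusion $\Omega^J\subseteq\Omega^I$ is given by a rational function $u$ of degree $|J:I|$. Let $W$ be the Galois closure of $\Omega^L/\Omega^J$. Since $J=LI$, we have $u^*W=\Omega^N$. By (RH), all finite covers in $W$ have genus at most $1$. Their groups have abelian normal subgroups of index at most $60$, and this property passes to inverse limits and to subgroups.

For the last claim take $I=\st_H(v)$ with $v\in X^n$, $J=MI$ and $L=M\cdot\{h\in I\mid h|_v=1\}$.
\end{proof}

\begin{lemma}\label{l:full}
Let $f$ be reduced, and let $N\trianglelefteq H$ be such that $H/N$ has at most $k$ branch points. Assume that either
\begin{enumerate}[\normalfont(i)]
\item $H/N$ has an abelian normal subgroup of index at most $k$; or
\item $N$ has at most $k$ orbits on each level.
\end{enumerate}
Then $N^{(n)}=H$ for some $n$ bounded in terms of $d$ and $k$.
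\end{lemma}
\begin{proof}
Put $\Omega_j:=\Omega^{N^{(j)}}$. By \eqref{e:count} and \eqref{e:pull}, it has at most $k+2dj$ branch points. Let $n\ge n_0$ satisfy $d^n\ge42(k+6dn)$. Then there is no \textit{chain} of non-trivial finite covers $W_j\subseteq\Omega_j$, for $n\le j\le3n$, with $W_{j+1}=f^*W_j$. Indeed, $W_n,\dots,W_{2n}$ would have genus at most $1$ by (RH), and one of them would be periodic by Lemma~\ref{l:chain}.

Suppose first that $|H:N|\le k$. If $\Omega_n$ and $\Omega_{3n}$ had the same degree, greater than $1$, then the $\Omega_j$ would form a chain. So the degree reaches $1$ after at most $k$ triplings of $n$.

Suppose next that $H/N$ is abelian. Characters of a subgroup of an abelian group extend, so each finite cyclic cover in $\Omega_{j+1}$ is the pull-back of one in $\Omega_j$. If $\Omega_{3n}$ were non-trivial, this would produce a chain.

In case (i), let $O/N$ be the given abelian subgroup. By the first special case, $O^{(n)}=H$ for some $n$ bounded in terms of $d$ and $k$. Then $N^{(n)}\ge H'$ by \eqref{e:proj}, and the second special case applies to $N^{(n)}$.

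In case (ii), take $n$ with $d^n/k\ge42(k+2dn)$. By Lemma~\ref{l:abelian}, case (i) applies to $N^{(n)}$.
\end{proof}

\begin{lemma}\label{l:orbits}
Let $N\trianglelefteq H$ contain a power $\tau_x^a$, with $a\ge1$, that moves a vertex of level $j$. Then $N$ has at most $2ad^j$ orbits on each level.
\end{lemma}
\begin{proof}
For $n\ge j$, the $N$-orbits on $X^n$ give a decomposition $f^n=u'\circ u$, where $\deg u$ is the size of an orbit. The local degrees of $u'$ above $x$ divide $a$. So if $\tau_x^a$ moves the cycle of $y\in f^{-n}(x)$, then $e_u(y)\ge2$ and this cycle has length at most $2a(e_u(y)-1)$. By Riemann--Hurwitz, $\tau_x^a$ moves at most $4a\deg u$ vertices of $X^n$. It moves at least $2d^{n-j}$ of them.
\end{proof}

\subsection{Rigid stabilizers}
For $v\in X^n$ put $R_n:=\rist_H(v)_v$. This group does not depend on $v$ and is normal in $G$. Let $S$ be the set of $x\in P$ such that $f(x)$ is a critical value or lies in $f(P_0)$. Then \eqref{e:count} and (I2) give
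\begin{equation}\label{e:S}
\#S<6d\qquad\text{and}\qquad\tau_x\in R_1\ \text{ for all }x\notin S.
\end{equation}
Indeed, for $x\in P\setminus S$ the element $\tau_{f(x)}$ fixes $X$ and has exactly one non-trivial section there. This observation is also used in \cite[Section 3]{Zhu}.

\begin{proposition}\label{p:rigid}
There is a bounded $a$ such that $R_1^{(a)}=H$ for every reduced $f$.
\end{proposition}
\begin{proof}
Suppose first that $\#P\ge6d$. The sets of critical values of $f,f^2,\dots$ increase strictly until they equal $P$. So $f^{6d}$ has a critical value $x\notin S$, and $\tau_x\in R_1$ moves a vertex of level $6d$. Lemmas~\ref{l:orbits} and \ref{l:full}(ii) give the result.

By Thurston rigidity \cite{DH}, there are only finitely many conjugacy classes of non-Latt\`es maps of degree $d$ with $\#P<6d$. So it remains to fix one post-critically finite reduced $f$ and find some $a$. Call $N\trianglelefteq H$ \textit{full} if $N^{(n)}=H$ for some $n$.

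\smallskip\noindent\textit{Step 1: if $N\trianglelefteq H$ has infinite orbits on $\partial T$, then $N$ is full; otherwise $N^{(n)}=1$ for large $n$.}
Every quotient of $H$ has at most $\#P$ branch points, so the first claim follows from Lemmas~\ref{l:abelian} and \ref{l:full}(i). In the second case the size of the orbits on $X^n$ is eventually constant, and then $N^{(n)}$ acts trivially.

\smallskip\noindent\textit{Step 2: if $\st_H(\xi)\le E\le H$ for an end $\xi$ and $\xi^E$ is infinite, then $\xi^E$ is a neighbourhood of $\xi$.}
The normal subgroups $H_n:=\St_H(n)^{(n)}$ decrease with $n$. None lies in $\St(1)$, since otherwise $\St_H(n)=\St_H(n+1)=\dots=1$. As $H_n^{(j)}\ge H_{n+j}$, the orbits of $H_n$ on $X^j$ have size at least $2^j$. By compactness the same holds for $\bigcap_nH_n$, which is therefore full. So there is $r$ such that each $H_n$ has at most $r$ orbits on $\partial T$.

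Let $v\in X^n$ lie on $\xi$, and put $I:=\st_H(\xi)\St_H(n)$ and $J:=E\St_H(n)$. Then $|\st_H(v):I|\le r$, while $|J:I|\to\infty$ as $n\to\infty$. The core $N$ of $E\cap I$ in $I$ contains every $h\in\st_H(v)$ with $h|_v=1$. Hence $\Omega^N/\Omega^I$ has at most $r\cdot\#P$ branch points. For large $n$, Lemma~\ref{l:abelian} shows that $E_v\ge N_v\ge O'$ for some open $O\trianglelefteq H$. The group $O'$ is full by Lemma~\ref{l:full}(i). So $E_w=H$ for some vertex $w$ on $\xi$, which proves the claim.

\smallskip\noindent\textit{Step 3: supports.}
Following \cite{CRW}, call $L\le H$ \textit{locally normal} if its normalizer is open. Open normal subgroups are full, so $L_v\trianglelefteq H$ for all deep enough $v$. By Step 1, for all deep enough $v$ the group $L_v$ is either $1$ or $H$. Let the \textit{support} $\Sigma(L)$ be the clopen set of ends passing through a vertex $v$ with $L_v=H$.

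The support does not change if $L$ is replaced by an open subgroup. For large $n$, the group $L\cap\St(n)$ fixes every end outside $\Sigma(L)$. Also $\Sigma(L\cap M)=\Sigma(L)\cap\Sigma(M)$ for locally normal $L$ and $M$. To see this, we may assume that $L$ and $M$ normalize each other, and then $L_v=M_v=H$ implies $(L\cap M)_v\ge H'$. Here $H'\neq1$, since $H'$ is full.

Let $[\xi]$ be the intersection of all supports containing the end $\xi$. Then $[\xi^h]=[\xi]^h$, and $\eta\in[\xi]$ implies $[\eta]\subseteq[\xi]$. So $E:=\{h\in H\mid\xi^h\in[\xi]\}$ is a closed subsemigroup of $H$, hence a subgroup, and $[\xi]=\xi^E$. Images and preimages under the map $\st_H(v)\to H$, $h\mapsto h|_v$, preserve local normality. Hence
\begin{equation}\label{e:class}
v\eta\in[v\xi]\iff\eta\in[\xi].
\end{equation}

\smallskip\noindent\textit{Step 4: $[\xi]=\{\xi\}$.}
Suppose that $[\xi]$ is infinite. By Step 2 and \eqref{e:class}, we have $[\eta]=\partial T$ for some end $\eta$, and so for all ends. Thus every support is empty or equal to $\partial T$. For $v\in X$, the locally normal subgroup $\Lambda(v):=\{h\in\st_H(v)\mid h|_v=1\}$ then has empty support, so it is finite. By Dicman's lemma, the groups $\Lambda(v)$ generate a finite normal subgroup $N$.

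Since $f$ is hyperbolic, there is $y$ with $\nu_f(f(y))\ne e_f(y)\nu_f(y)$. Then $l:=e_f(y)\nu_f(y)$ is finite, and $1\ne\tau_{f(y)}^l\in N$ by (I2). Lemma~\ref{l:orbits} contradicts the finiteness of $N$.

So the sets $[\xi]$ are finite, and they all have the same size. By \eqref{e:class}, $[v\xi]=v[\xi]$ for every $v$ and $\xi$. This forces $[\xi]=\{\xi\}$.

\smallskip
Now let $v\in X$ lie on $\xi$. By compactness and Steps 3 and 4, there is a locally normal $L$ with $\xi\in\Sigma(L)\subseteq v\,\partial T$. For large $n$, the group $L\cap\St(n)$ lies in $\rist_H(v)$ and has the same support. Hence $R_1$ is full.
\end{proof}

\begin{proposition}\label{p:branching}
There is $n\ge1$, depending only on $d$, such that $[R_n,H]^{(n)}=H$ for every reduced $f$.
\end{proposition}
\begin{proof}
We use the commutator trick familiar from the theory of branch groups. If $N\trianglelefteq H$ and $N^{(n)}=H$, then taking commutators of $\rist_H(v)$ with $\st_N(v)$ for $v\in X^n$ gives
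\begin{equation}\label{e:trick}
[R_n,H]^{X^n}\le N.
\end{equation}
By Proposition~\ref{p:rigid}, applied to $f$ and to $f^a$, there are bounded $a,a'\ge1$ with $R_1^{(a)}=R_a^{(a')}=H$. For $n\ge a$, \eqref{e:trick} with $N=R_1$ gives $R_{n+1}\ge[R_n,H]$. Together with \eqref{e:proj}, this yields
$$[R_n,H]^{(a')}\ge\gamma_{n-a+2}(H)\ge\gamma_{n+1}(H)\qquad(n\ge a).$$

Let $v\in X$. Commutators of $\rist_H(v)$ with an element moving $v$ show that $(H')^{(1)}\ge R_1$. So $(H')^{(a+1)}=H$. By \eqref{e:proj} and induction, the $j$th derived subgroup $D_j$ of $H$ satisfies $D_j^{(j(a+1))}=H$. Since $D_j\le\gamma_{2^j}(H)$, we may take $n=2^j-1$, where $j$ is so large that $n\ge a'+j(a+1)$.
\end{proof}

\subsection{The extension problem}
Let $f$ be reduced. Replace it by the iterate $f^n$ given by Proposition~\ref{p:branching}, and replace $d$ by $d^n$. This does not change $G$, $H$, $L_\infty$, $m(f)$ or the cyclic primes, and it can only make $\Rist_H(1)$ smaller. With $R_1$ and $S$ referring to the new map, put
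$$B:=[R_1,H],\qquad R:=\langle B,\tau_x\mid x\notin S\rangle,\qquad\ell:=(d!)^{2d-2},\qquad s:=\ell\cdot(6d)!.$$
An orbit passes at most once through each non-periodic critical point. So (I1) gives
\begin{equation}\label{e:order}
\tau_x^\ell=1\qquad\text{if $x$ is not periodic.}
\end{equation}
For the same reason, if $p$ divides no local degree of $f$ at a periodic point, then the $p$-part of the order of every $\tau_x$ divides $\ell$.

\begin{lemma}\label{l:admissible}
The tuples $(G,H,R,B)$ form an admissible family.
\end{lemma}
\begin{proof}
We have $B\le R\le R_1$ by \eqref{e:S}. So (A1) follows from Proposition~\ref{p:branching} and \eqref{e:trick}, and (A2) follows from (I1).

By \eqref{e:order}, the group $A=sH^{\ab}$ is generated by the elements $s\tau_x$, where $x$ runs over the finitely many periodic points in $P$. By (I2) we have $\Tr(\tau_x)=\sum_{f(y)=x}\tau_y$. So $\Tr$ permutes these generators, and $\sigma(s\tau_x)=s\tau_{f(x)}$. If the cycle of $x$ lies in $S$, then its length divides $s$. Otherwise $x=f^j(y)$ for some periodic $y\notin S$ and some $j\le6d$. This proves (A3).
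\end{proof}

\begin{proposition}\label{p:conclude}
Let $m$ divide $d$. Consider a class of maps as above such that, for each prime $p\nmid m$, one of the conditions of Theorem~\ref{t:exponent} holds. Then $[L_\infty(\mu_{m^\infty}):K(\mu_{m^\infty})]$ is bounded on this class. If $m=1$, then so is $|H:\Rist_H(1)|$.
\end{proposition}
\begin{proof}
Only the primes $p\le d$ matter. So there is a fixed $k$ such that, for $p\nmid m$, the Sylow pro-$p$ subgroups of $H/B$ have exponent dividing $k$. Replace $K$ by $K(\mu_{m^\infty})$, and then make the bounded extension that adjoins $\mu_k$ and the critical points of $f$. By (I3), $G$ now preserves the conjugacy class of each $\tau_x$ in $H/B$. So $G$ centralizes $H^{\ab}$ and the central subgroup $R/B$. By Theorem~\ref{t:index}, $|G:H|$ is bounded.

If $m=1$, then $H/R$ has bounded order by Lemma~\ref{l:nilpotent}(ii). Hence $R^X\le\Rist_H(1)$ has bounded index in $H$.
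\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $f$ is conjugate to $z^{\pm d}$ or $\pm T_d$. The conjugating map is determined by the images of three points of period at most $2$, so it is defined over a bounded extension of $K$. Over that extension $L_\infty\subseteq K(\mu_{d^\infty})$. As every prime factor of $d$ divides $m(f)$, the theorem holds in this case.

Otherwise $f$ is hyperbolic, and by Lemma~\ref{l:reduce} we may assume that it is reduced. There are finitely many possible values of $m=m(f)$, so we may fix one. If $p\nmid m$, then either $p\nmid d$ or the $p$-part of $H^{\ab}$ is killed by $\ell$. Thus Proposition~\ref{p:conclude} gives all the stated bounds. If $m=1$, applying them to every iterate of $f$ shows that $H$ is branch. Then $G$ is branch too, since $|G:H|$ is finite.
\end{proof}

\subsection{Polynomials}
The inertia generator at $\infty$ of a polynomial is a full cycle. Hence a right compositional factor of given degree is unique up to composition with an affine map on the left. The product argument in the next proof goes back to \cite[Lemma 1.4]{Basilica} and \cite[Theorem 2.1]{HJ}.

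\begin{lemma}\label{l:lower}
If $p$ is cyclic for $f\in K[z]$, then $\mu_{p^\infty}\subseteq L_\infty$ and $f$ has a periodic critical point in $K$.
\end{lemma}
\begin{proof}
Write $f^n=a(b^p)$, where $b$ is monic and vanishes at the periodic point $x$. Composing $a$ with an iterate of $f$, we may assume that $f^n(x)=x$, so that $a(0)=x$. For any conjugate $b'$ of $b$ over $K$, uniqueness of right factors shows that $b'-b$ and $b'^p-b^p$ are constant. So $b'=b$. Thus $a,b\in K[z]$ and $x\in K$. In particular, being cyclic does not depend on the choice of an algebraically closed field containing the coefficients. As $x$ is a critical point of $f^n$, its cycle contains a critical point of $f$.

Put $g(z):=b(a(z^p))$ and $t':=b(t_1)$, where $f^n(t_1)=t$. Then $g^{-k}(t')\subseteq b(f^{-n(k+1)}(t))$, so $K_\infty(g,t')\subseteq K_\infty(f,t)$. Choose one root of $g(z)=t'$ from each $\mu_p$-orbit. Since $g(0)=0$, their product has $p$th power in $K^\times t'$. Applying this to the roots in turn, we see by induction that $K_\infty(g,t')$ contains a root of $z^{p^k}-\kappa_kt'$ for some $\kappa_k\in K^\times$. This polynomial is irreducible over $K(t')$, so it splits in $K_\infty(g,t')$.
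\end{proof}

For the converse we use a theorem of Pakovich and Muzychuk \cite[Theorem 3.1]{PM}. Let a group act on $\mathbb Z/N\mathbb Z$ and contain $i\mapsto i+1$. Let $\mathcal D$ be the set of divisors $e$ of $N$ for which the residue classes modulo $e$ form a block system; it is closed under least common multiples. Let $\mathcal V_e$ be the space of $e$-periodic $\Q$-valued functions. For $e\in\mathcal D$, let $\mathcal U_e\subseteq\mathcal V_e$ be the subspace orthogonal to $\mathcal V_{e'}$ for all proper divisors $e'\in\mathcal D$ of $e$. The theorem states that the $\mathcal U_e$ are mutually orthogonal, and that every invariant subspace of $\Q^N$ is a sum of some of them.

\begin{lemma}\label{l:span}
Let $g\in\CC[z]$ have degree $N$, and let its monodromy group act on $\mathbb Z/N\mathbb Z$, with inertia at $\infty$ generated by $i\mapsto i+1$. Let $C$ be the inertia cycle of a point $x\in\CC$ over $g(x)$. Suppose that $g$ is not of the form $a(b^p)$ with $b(x)=0$. Then the $\Q$-span $\mathcal M$ of the images of $1_C$ under the monodromy group contains every function whose period is a power of $p$.
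\end{lemma}
\begin{proof}
Over $\CC$, invariant subspaces are spanned by characters of $\mathbb Z/N\mathbb Z$. If the claim fails, then some $\mathcal U_e\subseteq\mathcal M^\perp$ contains, over $\CC$, a character of order $p^j$. Here $j\ge1$, because $1_C$ is not orthogonal to the constants. The number $p^j$ divides $e$ but no proper divisor of $e$ in $\mathcal D$. So it does not divide the least common multiple $e'\in\mathcal D$ of these divisors. Hence $\mathcal U_e=\mathcal V_e\cap\mathcal V_{e'}^\perp$ and $p\mid e/e'$.

The two block systems give a decomposition $g=g_1\circ g_2\circ g_3$ into polynomials, with $\deg g_1=e'$ and $\deg g_2=e/e'$. Since $1_C\perp\mathcal U_e$, the image of $C$ in $\mathbb Z/e\mathbb Z$ is a union of classes modulo $e'$. This means that $g_2$ is totally ramified at $g_3(x)$. So $g$ is a polynomial in $(g_3-g_3(x))^p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
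The inclusion is Lemma~\ref{l:lower}. If $f$ is conjugate to $z^d$, then all primes dividing $d$ are cyclic and Theorem~\ref{T:main} applies. Otherwise $f$ is reduced by Lemma~\ref{l:reduce}, and we pass to an iterate as before. We may fix $m$. By Proposition~\ref{p:conclude}, it suffices to verify condition (c) of Theorem~\ref{t:exponent} for each prime $p\mid d$ that is not cyclic. Branchness then follows as in the proof of Theorem~\ref{T:main}.

Write $d=p^rq$ with $p\nmid q$, and put $\tau:=\tau_\infty$. Fix an end, and let $Y_n$ be the orbit of its $n$th vertex under $\tau^{p^{rn}}$. Then $\#Y_n=q^n$, and $Y_2$ projects onto $Y_1$. The part of $Y_2$ below $v\in Y_1$ is an orbit of $(\tau^d|_v)^{p^r}$. Since $\tau^d|_v$ is conjugate to $\tau$ in $H$, this orbit is an image of $Y_1$ under $H$.

Fix $n$, and let $\mathcal J$ be the image of $\St_H(n+1)$ in $(H^{\ab})^{X^{n+1}}$. It is closed and invariant under the permutation action of $H$. Let $x\in\CC$ be periodic, and put $y:=f^{n+1}(x)$ and $k:=\ell\cdot(d^{n+1})!$. The point $x$ is the only periodic point of $f^{-(n+1)}(y)$. Applying (I2) and \eqref{e:order} to $\tau_y^k$ gives $k\tau_x\otimes1_C\in\mathcal J$, where $C$ is the cycle of $x$.

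By Lemma~\ref{l:span}, some multiple $k'1_{Y_nX}$ with $k'\ge1$ is an integral combination of the images of $1_C$ under $H$. There are finitely many families of subsets of $X^{n+1}$, so $k'$ can be chosen to depend only on $d$ and $n$. The elements $k\tau_x$ with $x\in\CC$ periodic generate $kH^{\ab}$. Therefore $kk'H^{\ab}\otimes1_{Y_nX}\subseteq\mathcal J$, as required.
\end{proof}

\subsection{The conjecture and an example}
The polynomial in Corollary~\ref{C:conj} is a dynamical Belyi map. The iterated Galois groups of such maps were studied in \cite{BEK,Ejder}; here we only need Theorem~\ref{T:poly}.

\begin{proof}[Proof of Corollary~\ref{C:conj}]
Theorem~\ref{T:poly} shows that (iv) implies (i) and (iii). Clearly (iii) implies (ii), and (i) implies (ii) by \cite[Theorem 2]{FA}. Since $K(\mu_{p^\infty})/K$ is infinite, Lemma~\ref{l:lower} shows that (ii) implies (iv). The same lemma gives (iv) when no critical point in $K$ is periodic.

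Let $f=6z^5-15z^4+10z^3$. Then $f'=30z^2(z-1)^2$, and the critical points $0$, $1$ and $\infty$ are fixed. So $\chi(\nu_f)=-1$. The discriminant of $f(z)-t$ is $5^56^4t^2(t-1)^2$, whence $\sqrt5\in L_\infty$. Suppose that an iterate of $f$ equals $a(b^5)$. By uniqueness of right factors, $b$ and $b^5$ agree with two consecutive iterates of $f$ up to affine maps. Then $f$ has only one finite critical point, which is false. So $f$ has no cyclic prime.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} O. Adams and T. Hyde, \textit{Profinite iterated monodromy groups of unicritical polynomials}, arXiv:2504.13028.
\bibitem{Basilica} F. Ahmad, R. L. Benedetto, J. Cain, G. Carroll and L. Fang, \textit{The arithmetic basilica: a quadratic PCF arboreal Galois group}, J. Number Theory \textbf{238} (2022).
\bibitem{BEK} I. I. Bouw, \"O. Ejder and V. Karemaker, \textit{Dynamical Belyi maps and arboreal Galois groups}, Manuscripta Math. \textbf{165} (2021).
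\bibitem{CRW} P.-E. Caprace, C. D. Reid and G. A. Willis, \textit{Locally normal subgroups of totally disconnected groups. Part I: general theory}, Forum Math. Sigma \textbf{5} (2017).
\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \textit{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{DH} A. Douady and J. H. Hubbard, \textit{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993).
\bibitem{Ejder} \"O. Ejder, \textit{Arithmetic monodromy groups of dynamical Belyi maps}, Contemp. Math. \textbf{779} (2022).
\bibitem{FA} J. Fari\~na-Asategui, \textit{Arboreal Galois representations of rational functions: fixed-point proportion and the extension problem}, arXiv:2601.19414.
\bibitem{HJ} S. Hamblen and R. Jones, \textit{Roots of unity and higher ramification in iterated extensions}, Proc. Amer. Math. Soc. \textbf{152} (2024).
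\bibitem{Milnor} J. Milnor, \textit{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., 2006.
\bibitem{NS} N. Nikolov and D. Segal, \textit{On finitely generated profinite groups, I: strong completeness and uniform bounds}, Ann. of Math. \textbf{165} (2007).
\bibitem{Pakovich} F. Pakovich, \textit{On generalized Latt\`es maps}, J. Anal. Math. \textbf{142} (2020).
\bibitem{PM} F. Pakovich and M. Muzychuk, \textit{Solution of the polynomial moment problem}, Proc. Lond. Math. Soc. \textbf{99} (2009).
\bibitem{Peng1} W. Peng, \textit{Section indices and constant fields in iterated monodromy}, arXiv:2611.33780.
\bibitem{Peng2} W. Peng, \textit{Unbounded section indices and stabilizer abelianizations in iterated monodromy}, arXiv:2612.23677.
\bibitem{Pink} R. Pink, \textit{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.
\bibitem{Warfield} R. B. Warfield, \textit{Nilpotent groups}, Lecture Notes in Math. \textbf{513}, Springer, 1976.
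\bibitem{Zhu} Z. Zhu, \textit{Finite-type geometric iterated monodromy for polynomials with wandering critical points}, arXiv:2612.14364.
\end{thebibliography}

\end{document}
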